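\documentclass[runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{cite}
\newcommand{\NP}{\textsf{NP}}

\title{A Short Hardness Proof for Strong Embeddability of Two Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Hardness Proof for Strong Embeddability}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
  A strong embedding of two partitions of a finite set shows the
  elements as points and the blocks as simple regions in the plane,
  with a point in every face where two regions overlap. Athenstädt,
  Hartmann, and Nöllenburg proved that it is \NP-complete to decide
  whether such an embedding exists. We give a short, self-contained
  proof by a reduction from the Hamiltonian path problem in planar
  graphs. It needs no variable or clause gadgets and no unique
  embeddings. Its core is a pigeonhole argument: if many disjoint
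  blocks all branch, then three of them create a $K_{3,3}$ minor. The
  proof also applies when any two blocks share at most one element,
  and hence to single-intersection strong embeddings.
\end{abstract}

\section{Introduction}

Two clusterings of the same data can be compared by showing both in
one picture, with a point for each object and a region for each
cluster. Such a picture is misleading if regions overlap in a place
that holds no object. Athenstädt, Hartmann, and
Nöllenburg~\cite{ahn} call the pictures without this defect
\emph{strong embeddings}. Their main theorem~\cite[Theorem~4]{ahn}
says that deciding whether two partitions have a strong embedding is
\NP-complete.

We give a simpler proof of this theorem. Given a planar graph $G$,
we let the blocks of one partition represent the vertices of a
triangulation that has $G$ as an induced subgraph. The other
partition has a block for each edge of the triangulation, and many
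further blocks that each meet all vertices of $G$. One of these
further blocks cannot branch, and it traces a Hamiltonian path in $G$.

Apart from the hardness of finding such a path, we use only textbook
facts: planarity can be tested in polynomial time, minors of planar
graphs are planar, $K_{3,3}$ is not planar, and a simple plane graph
on at least four vertices is maximal planar exactly if all its faces
are triangles. No result of~\cite{ahn} is assumed.

\subsection{Related Work}

The original proof~\cite{ahn} starts from \textsc{monotone planar
3Sat}. It introduces a normal form for strong embeddings, shows that
a grid of blocks has only one embedding in this form, routes a block
for each clause through the grid, and rearranges an arbitrary
embedding until it encodes a truth assignment. None of these four
steps is needed here. What we keep from~\cite{ahn} is the
characterization by planar supports, which we reprove in
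Section~\ref{s:strong}.

For general hypergraphs, the existence of a planar support was shown
to be \NP-complete by Johnson and Pollak~\cite{jp} and again by
Buchin et al.~\cite{bkmsv}. Devine~\cite{d} recently proved this for
linear 3-uniform hypergraphs of maximum degree four. These reductions
put elements into more than two sets, so they do not produce pairs of
partitions.

Another route to the theorem leads through intersection graphs.
Musta\c{t}\u{a} and Pergel~\cite{mp} showed that every class between
grid intersection graphs and string graphs is \NP-hard to recognize.
Combined with the relations to these two classes observed
in~\cite{ahn}, this implies the hardness of strong embeddability,
even if blocks share at most one element. Their proof uses a
3-connected variant of planar \textsc{3Sat}, several gadgets, and a
topological case analysis.

The construction closest to ours is due to Chakraborty and
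Gajjar~\cite{cg}, who treat curves that pairwise cross at most once.
They subdivide a planar graph, add one apex adjacent to all original
vertices, and read off a Hamiltonian path of a planar supergraph
along the curve of the apex. This argument does not work for regions,
which can branch. Our contribution is to overcome this by using many
apices. The counting step is a finite version of a well-known proof
(see~\cite{w}) of Moore's theorem~\cite{m} that only countably many
disjoint triods fit into the plane. Using maximal planarity to keep a
Hamiltonian tour on the given edges is also a known idea, see
Wigderson~\cite{wi}.

\subsection{Preliminaries}

Let $\mathcal P_0$ and $\mathcal P_1$ be partitions of a finite set
$U$ into non-empty \emph{blocks}. A \emph{simultaneous embedding}
assigns distinct points in the plane to the elements of $U$, and to
each block $B$ of each partition a compact region $R_B$ bounded by a
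simple closed curve. The points of $B$ lie in the interior of $R_B$,
and all other points lie outside $R_B$. Any two boundaries have
finitely many common points and cross at each of them.

The boundaries cut the plane into \emph{faces}. Following~\cite{ahn},
we speak of \emph{background}, \emph{linking}, and \emph{intersection
faces} for the faces that lie in zero, one, and two regions,
respectively. The \emph{dual graph} has the faces as its vertices and
joins two faces if they share a boundary arc. It is planar.

A \emph{support} of $\{\mathcal P_0,\mathcal P_1\}$ is a simple graph
$S$ on $U$ in which every block $B$ induces a connected subgraph
$S[B]$. A \emph{triangulation} is a simple planar graph to which no
edge can be added without losing simplicity or planarity.

\section{Strong Embeddability and Planar Supports}\label{s:strong}

We recall the embeddability notion and its combinatorial description.

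\begin{definition}[Strong Embeddability~\cite{ahn}]
  A simultaneous embedding is \emph{strong} if the regions of each
  partition are pairwise disjoint and every intersection face holds
  the point of some element. A pair of partitions with such an
  embedding is \emph{strongly embeddable}.
\end{definition}

The next lemma is Theorem~2 of~\cite{ahn}. We include a proof, based
on the same ideas, so that the argument is complete.

\begin{lemma}\label{lem:support}
  The strongly embeddable pairs of partitions are exactly those with
  a planar support.
\end{lemma}

\begin{proof}
  Take the dual graph of a strong embedding. The faces inside a
  region $R_B$ induce a connected subgraph, and at least one of them
  is an intersection face since $B\neq\emptyset$. So every linking
  face in $R_B$ has a neighbor in $R_B$. This neighbor is reached by
  entering a second region, so it is an intersection face. Contract
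  every linking face into such a neighbor and delete the background
  faces. Now the intersection faces inside each region induce a
  connected subgraph. Identify each of these faces with one of the
  elements it holds, and attach its other elements as leaves. The
  result is a planar support.

  Conversely, let $S$ be a planar support and choose a spanning tree
  $T_B$ of $S[B]$ for each block $B$. After doubling the edges used
  by two trees, we can draw all trees together, edge-disjoint and
  without crossings, using polygonal edges. Around each vertex take
  two concentric disks, both so small that the drawing meets them
  only in radial segments and that disks of different vertices are
  disjoint. Let $R_B$ consist of thin bands along the edges of $T_B$
  and of the inner disks (if $B\in\mathcal P_0$) or the outer disks
  (if $B\in\mathcal P_1$) at its vertices. As a thickened tree, $R_B$
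  is bounded by a simple closed curve. Regions of the same partition
  are disjoint, and boundaries meet only where a band of
  $\mathcal P_0$ crosses an outer circle. Each intersection face is
  an inner disk with stubs of bands attached, so it holds a
  point.\qed
\end{proof}

\section{Complexity of Strong Embeddability}\label{s:hard}

This section proves the theorem of Athenstädt et al., with an
additional restriction on the input.

\begin{theorem}\label{thm:main}
  It is \NP-complete to decide whether a pair of partitions is
  strongly embeddable. This remains true if any two blocks share at
  most one element.
\end{theorem}

We reduce from \textsc{planar Hamiltonian path}: given a simple
planar graph $G=(V,E)$, is there a path that visits every vertex
exactly once? This problem is \NP-complete~\cite{gjt}; see
also~\cite[Problem GT39]{gj}. We may assume $n=|V|\ge 4$. A routine
first step places $G$ in a triangulation.

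\begin{lemma}\label{lem:tri}
  A triangulation $T$ that has $G$ as an induced subgraph can be
  computed in polynomial time.
\end{lemma}

\begin{proof}
  Add edges to $G$ until it is a triangulation, and fix a plane
  drawing. Then treat the added edges one at a time. Such an edge
  $uv$ lies on two faces $uvx$ and $uvy$, where $x\ne y$ as there are
  at least four vertices. Replace $uv$ by a new vertex adjacent to
  $u$, $x$, $v$, and $y$. This yields a triangulation again and
  creates no edge within $V$.\qed
\end{proof}

Let $k=2\binom n3+1$. Our universe is the set of pairs
\[
  U=\{(v,e)\mid e\in E(T),\ v\in e\}\;\cup\;
    \bigl(V\times\{1,\dots,k\}\bigr).
\]
The partition $\mathcal P_0$ groups the pairs by their first entry,
and $\mathcal P_1$ groups them by their second entry. Thus
$\mathcal P_0$ has a \emph{vertex block} $B_v$ for each vertex $v$ of
$T$, while $\mathcal P_1$ has an \emph{edge block} $\{(u,e),(v,e)\}$
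for each edge $e=uv$ of $T$ and $k$ \emph{spanning blocks}
$A_i=V\times\{i\}$. The construction takes polynomial time, and any
two blocks share at most one element.

A single spanning block could follow any spanning tree of $G$. The
key observation is that $k$ of them cannot all branch.

\begin{lemma}\label{lem:branch}
  For every planar support $S$ of $\{\mathcal P_0,\mathcal P_1\}$,
  one of the graphs $S[A_i]$ has maximum degree at most two.
\end{lemma}

\begin{proof}
  Suppose that every $A_i$ contains an element $c_i$ with three
  neighbors in $S[A_i]$. Let $X_i\subseteq V$ be the set of first
  entries of these three neighbors. The elements of $A_i$ have
  distinct first entries, so $|X_i|=3$ and $c_i\notin B_x$ for all
  $x\in X_i$. Since $k>2\binom n3$, there are three distinct indices
  $h,i,j$ with $X_h=X_i=X_j$, say equal to $\{x,y,z\}$. The blocks
  $B_x,B_y,B_z$ are disjoint and connected in $S$. Each of the
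  distinct elements $c_h,c_i,c_j$ lies outside these blocks and has a
  neighbor in all three. Contracting the three blocks exhibits a
  $K_{3,3}$ minor of $S$, a contradiction.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
  By Lemma~\ref{lem:support}, a planar support is a certificate for
  strong embeddability. It can be checked in polynomial time, so the
  problem belongs to \NP. For hardness we show that $G$ has a
  Hamiltonian path if and only if the pair
  $\{\mathcal P_0,\mathcal P_1\}$ defined above is strongly
  embeddable.

  First let $v_1,\dots,v_n$ be a Hamiltonian path in $G$. Draw $T$
  without crossings, and draw a bundle of $k$ extra parallel copies
  right beside each edge $v_jv_{j+1}$. Replace each vertex $v$ of $T$
  by a small disk $D_v$ and erase the drawing inside it. For $1<j<n$,
  the two bundles at $v_j$ end in disjoint intervals of the boundary
  of $D_{v_j}$, so we can join them by $k$ non-crossing chords. This
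  links the copies into $k$ disjoint arcs, each of which visits
  $D_{v_1},\dots,D_{v_n}$ once. Prolong these arcs and the original
  edges of $T$ slightly into the disks at their ends, and thicken all
  of them to pairwise disjoint strips (Fig.~\ref{fig:strips}). The
  disks are the regions of the vertex blocks, the strips along the
  original edges are those of the edge blocks, and the other $k$
  strips are those of the spanning blocks. A disk meets a strip
  exactly if their blocks share an element. In that case they have a
  single face in common, and we put the element there. This is a
  strong embedding.

  \begin{figure}[tb]
    \centering
    \begin{tikzpicture}[scale=.85]
      \foreach \x in {0,2.8,5.6,8.4} {
        \draw[thick] (\x,0) circle (1);
        \foreach \s in {-1,1} {
          \draw[blue] (\x-.08,1.35*\s) -- (\x-.08,.7*\s)
                   -- (\x+.08,.7*\s) -- (\x+.08,1.35*\s);
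          \fill (\x,.84*\s) circle (.04);
        }
      }
      \foreach \y in {-0.1,0.2,0.5} {
        \draw[red] (.5,\y-.08) rectangle (7.9,\y+.08);
        \foreach \x in {0.65,2.8,5.6,7.75} {\fill (\x,\y) circle (.04);}
      }
      \foreach \x in {0,2.8,5.6} {
        \draw[blue] (\x+.5,-.58) rectangle (\x+2.3,-.42);
        \fill (\x+.65,-.5) circle (.04);
        \fill (\x+2.15,-.5) circle (.04);
      }
    \end{tikzpicture}
    \caption{Sketch of the embedding along a Hamiltonian path, with
      vertex blocks (disks), some edge blocks (blue), and three of
      the spanning blocks (long red strips).}
    \label{fig:strips}
  \end{figure}

  Now let the pair be strongly embeddable, and let $S$ be a planar
  support given by Lemma~\ref{lem:support}. Contract each vertex
  block $B_v$ in $S$ to a vertex $v$, discarding loops and repeated
  edges. We obtain a simple planar graph on $V(T)$. It contains $T$,
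  because the two elements of each edge block are adjacent in $S$.
  Since $T$ is a triangulation, the contracted graph equals $T$.

  By Lemma~\ref{lem:branch}, some $S[A_i]$ has maximum degree at most
  two. Being connected, it is a path or a cycle, and so it has a
  spanning path $(v_1,i),\dots,(v_n,i)$. The contraction maps this
  path to a path $v_1,\dots,v_n$ in $T$ with vertex set $V$. As
  $T[V]=G$, this is a Hamiltonian path in $G$.\qed
\end{proof}

\section{Extensions and Conclusion}

We have derived the hardness of strong embeddability from two
contractions of a planar support. One shows that some spanning block
does not branch, and the other shows that this block follows edges of
$G$. By Lemma~\ref{lem:support} we also recover the consequence,
noted in~\cite{ahn}, that it is \NP-complete to decide whether a
2-regular hypergraph has a planar support.

A strong embedding is a \emph{single-intersection} strong embedding
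if any two regions have at most one face in common. The complexity of
this variant was left open in~\cite{ahn}, where the reduction needs
pairs of blocks that intersect repeatedly. Our proof covers it
directly; the hardness can alternatively be deduced from~\cite{mp}.

\begin{corollary}
  It is \NP-complete to decide whether a pair of partitions has a
  single-intersection strong embedding.
\end{corollary}

\begin{proof}
  If any two blocks share at most one element, then every strong
  embedding is a single-intersection strong embedding. So hardness
  follows from Theorem~\ref{thm:main}. For membership in \NP, keep
  one element of each non-empty intersection of two blocks and delete
  the rest. This does not change the answer: in a single-intersection
  strong embedding all elements of such an intersection lie in the
  same face, and deleted points can be reinserted next to the one
  that was kept. For the reduced pair, a planar support is a
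  certificate.\qed
\end{proof}

The price of the short proof is that our instances have $\Theta(n^4)$
elements and blocks of unbounded size. In particular, the method says
nothing about blocks of size at most three, a case that is related to
the open problem of recognizing subcubic string graphs~\cite{d}.

\begin{thebibliography}{11}

\bibitem{ahn}
Athenstädt, J.C., Hartmann, T., Nöllenburg, M.: Simultaneous
embeddability of two partitions. In: Graph Drawing (GD 2014). Theorem
numbers refer to arXiv:1408.6019

\bibitem{bkmsv}
Buchin, K., van Kreveld, M., Meijer, H., Speckmann, B., Verbeek, K.:
On planar supports for hypergraphs. J. Graph Algorithms Appl. 15(4),
533--549 (2011)

\bibitem{cg}
Chakraborty, D., Gajjar, K.: Finding geometric representations of
apex graphs is NP-hard. arXiv:2104.09976 (2021)

\bibitem{d}
Devine, J.: Planar support recognition is NP-complete for linear
3-uniform hypergraphs. arXiv:2612.15782 (2026)

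\bibitem{gj}
Garey, M.R., Johnson, D.S.: Computers and Intractability: A Guide to
the Theory of NP-Completeness. W.H. Freeman (1979)

\bibitem{gjt}
Garey, M.R., Johnson, D.S., Tarjan, R.E.: The planar Hamiltonian
circuit problem is NP-complete. SIAM J. Comput. 5(4), 704--714 (1976)

\bibitem{jp}
Johnson, D.S., Pollak, H.O.: Hypergraph planarity and the complexity
of drawing Venn diagrams. J. Graph Theory 11(3), 309--325 (1987)

\bibitem{m}
Moore, R.L.: Concerning triods in the plane and the junction points
of plane continua. Proc. Natl. Acad. Sci. USA 14(1), 85--88 (1928)

\bibitem{mp}
Musta\c{t}\u{a}, I., Pergel, M.: What makes the recognition problem
hard for classes related to segment and string graphs?
arXiv:2201.08498 (2022)

\bibitem{wi}
Wigderson, A.: The complexity of the Hamiltonian circuit problem for
maximal planar graphs. Tech. Rep. 298, EECS Department, Princeton
University (1982)

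\bibitem{w}
Winkler, P.: Mathematical Puzzles: A Connoisseur's Collection.
A K Peters (2004)

\end{thebibliography}
\end{document}
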